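# Exact ranges of the weak universal critical exponents of the mixed spin-(1/2, S) Ising model on the union jack lattice for arbitrary S

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical exponents of the mixed spin-(1/2, $S$) Ising model on the union jack lattice vary continuously along a line of bicritical points. Results for $S\le5/2$ had suggested that they vary twice as much for integer $S$ as for half-odd-integer $S$. We determine the ranges for every $S$, and we show that the factor of two comes from the wrong branch of Baxter's exponent formula. The specific heat exponent $\alpha$ fills $(-\infty,1/2)$ for every integer $S$. For every half-odd-integer $S$ it fills $(-\infty,\alpha_S]$ with $\alpha_S<0$, and $\alpha_S\sim-0.1686\,(1+\sqrt2)^{-(S-1)^2}$ for large $S$. For integer $S$ the exponent oscillates along the line and takes the Ising value at $2\sqrt{S\ln(1+\sqrt2)/\pi}+O(1)$ points. The proofs rest on a finite version of Jacobi's duplication formula.

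## 1 Introduction

The zero-field eight-vertex model [1] is the standard example of a solvable system with interaction-dependent critical exponents, and it obeys Suzuki's weak universality [2]. It can be viewed as two Ising lattices coupled by a four-spin interaction, which controls the exponents [3]. Such an interaction also arises in models with pair couplings only, when some of the spins are summed out.

Lipowski and Horiguchi [4] used this mechanism to find a line of bicritical points in the mixed spin-(1/2, 1) Ising model on the union jack lattice. Strečka [5] treated $S=3/2$. Strečka, Čanová and Dely [6] derived the mapping for general $S$ and evaluated the exponents numerically for $S=2$ and $5/2$. They reported that $\alpha$ runs from $-1$ to $1$ in the first case and approximately from $0$ to $1$ in the second. They conjectured that the range is governed by whether $S$ is integer or half-odd-integer. The observation is restated in [7], and a related effect was found for triplet interactions in [8]. To our knowledge, no proof for general $S$ has been given.

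Here we prove the dependence on the spin parity for all $S$ and correct the ranges themselves. We also find the leading large-$S$ behaviour in both classes. The only physical input is Baxter's solution.

Section 2 recalls the mapping, fixes the branch of the exponent formula and derives the basic identity. Section 3 contains the three main theorems with their proofs. Section 4 summarizes the consequences.

## 2 Model system and its solution

Spins $\sigma_i=\pm1/2$ occupy the sites of a square lattice. Spins $S_m\in\Lambda=\{-S,\dots,S\}$, with $S\ge1$, occupy the centres of its faces. The Hamiltonian is

$$\mathcal H=-J\sum_{(m,i)}S_m\sigma_i-J'\sum_{(k,l)}\sigma_k\sigma_l-D\sum_m S_m^2,\qquad J>0,$$

where the first sum joins each centre to its four corners and the second runs over the edges of the square lattice. Put $K=J/k_BT$, $K'=J'/k_BT$, $t=-D/k_BT$ and

$$V(h)=\sum_{n\in\Lambda}e^{-tn^2+hn},\qquad x=\frac{V(K)}{V(0)},\qquad y=\frac{V(2K)}{V(0)} .$$

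Summing over the central spins gives an eight-vertex model [4, 6] with weights

$$\omega_1=e^{K'/2}V(2K),\quad \omega_2=e^{-K'/2}V(0),\quad \omega_3=\omega_4=V(0),\quad\omega_5=\dots=\omega_8=V(K).$$

The zero-field condition $\omega_1=\omega_2$ reads $e^{-K'}=y$ and only fixes $J'$. On this surface $\omega_1:\omega_3:\omega_5:\omega_7=\sqrt y:1:x:x$. Jensen's inequality gives $y\ge2x^2-1>x^2>1$, so $\omega_1$ is the largest weight.

We use Baxter's result [1] in the following form. When $\omega_1$ is the largest weight, the model is critical at $\omega_1=\omega_3+\omega_5+\omega_7$, and

$$\alpha=2-\frac\pi\mu,\quad\nu=\frac{\pi}{2\mu},\quad\beta=\frac\nu8,\quad\gamma=\frac{7\nu}4,\qquad\tan\frac\mu2=\Big(\frac{\omega_1\omega_3}{\omega_5\omega_7}\Big)^{1/2}.\tag{1}$$

As in [6], the exponents refer to the distance from criticality within the zero-field surface.

References [5, 6] use the reciprocal of the last ratio, which replaces $\mu$ by $\pi-\mu$. That form holds in Baxter's principal regime, where $\omega_5$ is the largest weight. The ferroelectric regime needed here is obtained from it by exchanging $(\omega_1,\omega_3)\leftrightarrow(\omega_5,\omega_7)$, which gives (1). The form (1) is also the one used in [8, Eq. (8)] and [9, Eq. (27)]. The weights $3:1:1:1$ provide a direct check. They describe the critical Hintermann–Merlini model, which has $\alpha=1/2$ [10]. Formula (1) reproduces this value, whereas the reciprocal gives $-1$.

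The bicritical line is therefore $\sqrt y=1+2x$. Set

$$\rho=1+\sqrt2,\qquad L=\ln\rho,\qquad Q=\frac{x^4}{y}-1 .$$

On the line,

$$\cot^4\frac\mu2=1+Q=\frac{x^4}{(1+2x)^2}.\tag{2}$$

Hence $\alpha$ is a strictly decreasing function of $x$. It equals $1/2$ at $x=1$, vanishes at $x=\rho$ (because $\rho^2=1+2\rho$), and tends to $-\infty$ as $x\to\infty$. In particular, $\alpha$ and $Q$ have opposite signs. Note also that $x$ increases with $K$.

**Lemma 1.** *Let $t_{\min}$ be the root of $\sum_{n\in\Lambda}e^{t(S^2-n^2)}=4$. Then $t_{\min}>-(\ln2)/S$, and the bicritical line is the graph of an analytic function $K(t)$ on $t>t_{\min}$. Along it, $x\to\infty$ as $t\downarrow t_{\min}$. As $t\to\infty$, we have $x\to1$ and $K/t\to1/2$ for integer $S$, and $x\to\infty$ for half-odd-integer $S$.*

*Proof.* The sum increases with $t$ from 2 to $\infty$. For $t<0$ it is less than $2/(1-e^{tS})$, since $S^2-n^2\ge S(S-|n|)$. This gives the bound on $t_{\min}$.

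Let $F=\frac12\ln y-\ln(1+2x)$. The function $\psi=\ln V$ is even and strictly convex, so for $K>0$

$$\partial_KF=\psi'(2K)-\frac{2x}{1+2x}\,\psi'(K)>0 .$$

Moreover, $F=-\ln3$ at $K=0$, and $F\to\frac12\ln\big(e^{tS^2}V(0)/4\big)$ as $K\to\infty$. A root thus exists exactly for $t>t_{\min}$, and it is unique and analytic in $t$. As $t\downarrow t_{\min}$ it diverges, since otherwise there would be a root at $t_{\min}$. Hence $x\to\infty$ there.

Now let $t\to\infty$. For integer $S$ and $K=t/2+\kappa$ with $\kappa$ bounded, $x\to1$ and $y\to1+e^{2\kappa}$. Therefore $K(t)=t/2+\frac12\ln8+o(1)$. For half-odd-integer $S$, a bounded $K$ would make the sums concentrate on $n=\pm1/2$, uniformly in $S$. This would give $y-(2x^2-1)\to0$, contradicting $y=(1+2x)^2$. So $K\to\infty$ and $x\ge\cosh(K/2)\to\infty$. ∎

The sign of $Q$ is the sign of

$$\Delta=V(K)^4-V(2K)V(0)^3 .$$

For $t>0$ it is convenient to write $K=2tu$, so that $D/J=-1/(2u)$. Define

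$$Z(w)=\sum_{n\in\Lambda}e^{-t(n-w)^2},\qquad\vartheta(u)=\sum_{k\in\mathbb Z}(-1)^ke^{-t(k+1/2-u)^2}.$$

Let $Z_\infty$ be the first sum extended over all $n\in S+\mathbb Z$, and let $R=Z_\infty-Z$. Then

$$x=e^{tu^2}\frac{Z(u)}{Z(0)},\qquad y=e^{4tu^2}\frac{Z(2u)}{Z(0)},\qquad\Delta=e^{4tu^2}\big[Z(u)^4-Z(2u)Z(0)^3\big].\tag{3}$$

With $p=e^{-\pi^2/t}$, Poisson summation and Jacobi's product formula [11] give

$$\vartheta(u)=2\sqrt{\pi/t}\;p^{1/4}\sin\pi u\prod_{k\ge1}(1-p^{2k})(1-2p^{2k}\cos2\pi u+p^{4k}).\tag{4}$$

The real zeros of $\vartheta$ are therefore the integers, and they are simple. For integer $S$ we also have

$$Z_\infty(w)=\sqrt{\pi/t}\,\Big(1+2\sum_{k\ge1}p^{k^2}\cos2\pi kw\Big).\tag{5}$$

For $b\in(0,\infty)^4$ put $A(b)=\prod_ie^{-tb_i^2}\sinh Kb_i$. Let $b^*$ consist of four positive integers with sum $2S+2$, chosen as nearly equal as possible. Then $b_i^*\ge S/3$ and $|b^*|^2\le(S+1)^2+1$.

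**Lemma 2.** *Let $K>0$. If $S$ is half-odd-integer, or if $t\le0$, then*

$$\Delta\ge16A(b^*)>0.\tag{6}$$

*If $S$ is an integer and $t>0$, then*

$$\Delta\ge16A(b^*)-e^{4tu^2}\vartheta(u)^4.\tag{7}$$

*Proof.* We use the four-replica rotation that underlies Jacobi's theta identities [11]. The same kind of rotation is used in the proof of the GHS inequality by Ellis, Monroe and Newman [12]. The new point is to control the truncation of the sums.

Define the symmetric orthogonal involution $U$ by $(Ub)_i=s/2-b_i$, where $s=\sum_jb_j$. Let $\chi(b)$ be the indicator of $Ub\in\Lambda^4$. Substituting $n=Ub$ gives, for every $g\in\mathbb R^4$,

$$\prod_iV\big((Ug)_i\big)=\sum_b\chi(b)\,e^{-t|b|^2+g\cdot b}.\tag{8}$$

Reversing the signs of $b_1$ and $b_2$ sends $Ub=(n_1,n_2,n_3,n_4)$ to $(n_2,n_1,-n_4,-n_3)$. By permutation symmetry, $\chi$ is invariant under every even number of sign changes. With $\bar b=(-b_1,b_2,b_3,b_4)$, the difference $\chi(b)-\chi(\bar b)$ is thus odd in each coordinate.

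For $g=(K,K,K,K)$ we have $Ug=g$ and $U\bar g=(2K,0,0,0)$. Subtracting the two instances of (8) yields

$$\Delta=16\sum_{b_1,\dots,b_4>0}\big[\chi(b)-\chi(\bar b)\big]A(b).$$

Only vectors whose coordinates are all integer or all half-odd-integer contribute. For positive $b$, the largest modulus of a coordinate of $Ub$ is $s/2-\min_ib_i$. The largest for $U\bar b$ is its first coordinate, $s/2$. Consequently:

- $\chi(b)=1$ if and only if $s-2b_1\equiv2S\pmod2$ and $s-2\min_ib_i\le2S$;
- $\chi(\bar b)=1$ if and only if $s\equiv2S\pmod2$ and $s\le2S$.

For $s\le2S+1$, the difference $\chi(b)-\chi(\bar b)$ vanishes on integer vectors and equals $(-1)^{2S+1-s}$ on half-odd-integer vectors. For $s\ge2S+2$ it equals $\chi(b)$. Put $M=2S-1$ and

$$a_k=e^{-t(k+1/2)^2}\sinh\big((k+\tfrac12)K\big),\qquad a(z)=\sum_{k\ge0}a_kz^k,\qquad a(z)^4=\sum_{m\ge0}f_mz^m,$$

where the series are formal if $t\le0$. We obtain the exact identity

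$$\frac{\Delta}{16}=P+\sum_{\substack{b>0\\ s\ge2S+2}}\chi(b)A(b),\qquad P=f_M-f_{M-1}+f_{M-2}-\dots\pm f_0.\tag{9}$$

The second term is at least $A(b^*)$, because $\chi(b^*)=1$. It remains to bound $P$.

If $f_0\le\dots\le f_M$, then $P\ge0$. This covers $t\le0$. In that case $a_k$ increases, so $(1-z)a(z)^4$ has nonnegative coefficients.

For $t>0$, the sequence $a_k$ is positive and log-concave, since $\sinh$ is log-concave. Convolution preserves log-concavity [13], so $f_m$ is unimodal. If it is not nondecreasing up to $M$, it is nonincreasing from $M$ on, and then

$$P=(-1)^Ma(-1)^4+(f_{M+1}-f_{M+2})+(f_{M+3}-f_{M+4})+\dots\ge(-1)^Ma(-1)^4 .$$

Finally, $a(-1)=\frac12e^{tu^2}\vartheta(u)$, and $M$ is even exactly when $S$ is half-odd-integer. This proves (6) and (7). ∎

Letting $S\to\infty$ in (9) at fixed parity recovers Jacobi's duplication formula

$$Z_\infty(u)^4-Z_\infty(2u)Z_\infty(0)^3=\pm\,\vartheta(u)^4,\tag{10}$$

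with the upper sign for half-odd-integer spins and the lower sign for integer spins. The parity effect originates in this sign.

## 3 Results and discussion

Below, $c$ and $C$ denote positive constants independent of $S$. We begin with the ranges of the exponents.

**Theorem 1.** *For every integer $S\ge1$, the set of values of $\alpha$ on the bicritical line is $(-\infty,1/2)$. For every half-odd-integer $S\ge3/2$, it is $(-\infty,\alpha_S]$ for some $\alpha_S<0$.*

*Proof.* For integer $S$, Lemma 1 shows that $x$ takes exactly the values in $(1,\infty)$. For half-odd-integer $S$, it diverges at both ends of the line and so attains a minimum. By (6), $Q>0$ everywhere, so this minimum exceeds $\rho$. Now apply (2). ∎

For integer spins this gives $\nu>3/4$, $\beta>3/32$ and $\gamma>21/16$, and all these bounds are sharp. For half-odd-integer spins it gives $\nu>1$, $\beta>1/8$ and $\gamma>7/4$. The Ising values are then never reached. The next theorem shows how closely they are approached.

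**Theorem 2.** *For every half-odd-integer $S\ge5/2$,*

$$0<-\alpha_S<\tfrac14\,\rho^{-(S-1)^2}.$$

*As $S\to\infty$ through half-odd integers,*

$$-\alpha_S=\frac{1+o(1)}{\pi\Theta}\,\rho^{-(S-1)^2},\qquad\Theta=\sum_{n\in\mathbb Z+1/2}\rho^{-n^2},\qquad\frac1{\pi\Theta}\approx0.1686 .$$

*The points at which $\alpha_S$ is attained converge to $k_BT/J=1/(2L)$, $D/J=-1/2$, $J'/J=-2$.*

*Proof.* For $Q>0$, Eq. (2) gives $\frac14\ln(1+Q)=\int_\mu^{\pi/2}d\phi/\sin\phi\ge\pi/2-\mu$. Hence, for $0<Q<1$,

$$-\alpha\le\frac{Q}{\pi-Q/2},\qquad-\alpha=\frac Q\pi+O(Q^2).\tag{11}$$

*Upper bound.* Consider the ray $u=1$. Along it, $F\to-\ln3$ as $t\to0$. As $t\to\infty$, both $Z(1)/Z(0)$ and $Z(2)/Z(0)$ tend to 1, so $F\to\infty$ by (3). The ray therefore meets the bicritical line.

At an intersection we have $x>\rho$ and $Z(1)<Z(0)$, so $t>L$. Also $Z(1)-Z(2)<e^{-t(S-1)^2}$ and $Z(2)\ge2e^{-t/4}$. Therefore

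$$Q=\frac{Z(1)^4}{Z(2)Z(0)^3}-1<\frac{Z(1)-Z(2)}{Z(2)}<\tfrac12\,\rho^{1/4-(S-1)^2}.$$

Together with (11), this proves the first claim.

*Location of the maximum.* Take any sequence of bicritical points, one for each $S$, with $Q=O(\rho^{-(S-1)^2})$. Both the maximizers of $\alpha$ and the points just constructed form such sequences.

By (2), $x=\rho+O(Q)$ and $y\to\rho^4$. The bounds $\cosh(K/2)\le x\le\cosh KS$ give $c/S\le K\le C$. The last step in the proof of Lemma 1 then shows that $t$ is bounded above. Since $t>-(\ln2)/S$, we also have $V(0)\le(2S+1)2^S$. With $t_+=\max(t,0)$, inequality (6) yields

$$Q=\frac{\Delta}{yV(0)^4}\ge\exp(-t_+S^2-CS).$$

It follows that $\liminf t\ge L$.

At a limit point $(t_0,u_0)$ of the sequence, the untruncated sums satisfy $x=\rho$ and $Q=0$. By (10) and (4), $u_0$ is an integer. Then $Z_\infty(u_0)=Z_\infty(0)$, and (3) gives $t_0u_0^2=L$. Since $t_0\ge L$, we conclude that $(t,u)\to(L,1)$. Together with $K'=-\ln y\to-4L$, this gives the stated limit point.

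*The constant.* Put $\varepsilon=e^{-t(S+1-2u)^2}$. Near $(t,u)=(L,1)$ we have $R(2u)=\varepsilon(1+o(1))$, while $R(u)$ and $R(0)$ are $o(\varepsilon)$. The values of $Z_\infty$ at $0$, $u$ and $2u$ tend to $\Theta$. By (10),

$$Q=\Big(\frac{\vartheta(u)^4}{\Theta^4}+\frac\varepsilon\Theta\Big)(1+o(1)).\tag{12}$$

Both terms are nonnegative, so both are $O(\rho^{-(S-1)^2})$. The zero of $\vartheta$ at $u=1$ is simple, and hence $u-1=O(\rho^{-(S-1)^2/4})$. The first equation in (3), combined with $x=\rho+O(Q)$, gives the same bound for $t-L$.

Consequently $\varepsilon=\rho^{-(S-1)^2}(1+o(1))$. By (12), $Q\ge(1+o(1))\rho^{-(S-1)^2}/\Theta$, with asymptotic equality on the ray $u=1$. Equation (11) completes the proof. ∎

These theorems also settle the conjecture in the form in which it was posed. The quantity plotted in [6] is

$$\tilde\alpha=2-\frac{\pi}{\pi-\mu}=\frac{-\alpha}{1-\alpha}.$$

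It fills $(-1,1)$ for every integer $S$, and $[\,|\alpha_S|/(1+|\alpha_S|),\,1)$ for every half-odd-integer $S$. The ratio of the two widths is exactly $2(1+|\alpha_S|)$. It always exceeds 2 and tends to 2 at the rate given by Theorem 2. The true ranges of $\alpha$, $\beta$, $\gamma$ and $\nu$ are unbounded. For the bounded quantity $1/\nu$, the ratio of the widths tends to $4/3$.

We turn to the shape of the curve for integer spins. For $S=2$ the exponents were found to vary monotonically [6]. This does not persist at larger $S$. Call a bicritical point an *Ising point* if $\alpha=0$ there, and let $N_S$ be the number of such points.

**Theorem 3.** *Let $S$ be an integer, and let $j_S$ be the largest integer $j\ge0$ such that $2j+\pi(j+\frac12)^2/L\le S$. Then $\alpha$ changes sign at least $2j_S+1$ times along the bicritical line. Moreover, as $S\to\infty$,*

$$N_S=2\sqrt{LS/\pi}+O(1).$$

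For example, there are at least three Ising points for $S\ge11$ and at least five for $S\ge27$.

*Proof of the lower bound.* By (7) and (4), $\Delta>0$ whenever $u$ is a positive integer. Thus $\alpha<0$ wherever the line meets a ray $u=j$.

Fix $1\le j\le j_S$ and take $t=\tau_j:=L/(j+\frac12)^2$. For integer $w$, the sum $Z(w)$ runs over $2S+1$ consecutive values of $n-w$, so $Z(w)\le Z(0)$. At $u=j$ we therefore have $x\le e^{tj^2}<\rho$ and $y<x^4<(1+2x)^2$. Hence $F<0$ there.

Next take $u=j+\frac12$. Here $p<e^{-25}$, and (5) gives $Z_\infty(u)\le(1-3p)Z_\infty(0)$. The condition on $j$ says that $r=S+1-2u\ge\pi/t$. It follows that

$$R(2u)\le\frac{2e^{-tr^2}}{1-e^{-2tr}}\le\frac{2p}{1-e^{-2\pi}}<p\,Z_\infty(0),$$

because $Z_\infty(0)\ge\sqrt{\pi/t}>2.8$. Thus $Z(0)\ge Z(2u)\ge(1-p)Z_\infty(0)$. By (3), $x\le\rho(1-2p)$ and

$$\sqrt y\ge\rho^2(1-p)>\rho^2-4\rho p\ge1+2x .$$

So $F>0$ at $u=j+\frac12$. The bicritical point at $t=\tau_j$ therefore has $j<u<j+\frac12$ and $x<\rho$, which means $\alpha>0$.

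Now follow the line in the direction of decreasing $t$. It starts with $u\to1/4$ and $\alpha>0$. For each $j=1,\dots,j_S$ in turn, it crosses $u=j$, where $\alpha<0$, and then reaches $t=\tau_j$, where $\alpha>0$. It ends with $\alpha\to-\infty$. This gives $2j_S+1$ sign changes, and $j_S=\sqrt{LS/\pi}+O(1)$.

*Proof of the upper bound.* The Ising points are the solutions of $x=\rho$, $\Delta=0$. They have $t>0$ by (6). Write $t=L/v^2$. We first confine $v$ and then count the solutions.

(a) *Range of $t$.* For $t\ge1$ we have $V(0)<2$, so $\rho^4=y\ge e^{2K-t}/2$ and $K\le t/2+C$. This forces $x\to1$ as $t\to\infty$, uniformly in $S$. Hence all Ising points have $t\le C$.

Suppose that $t\le\pi/S$. The mean $\langle n^2\rangle$ with weights $e^{-tn^2}$ decreases with $t$, so it is at least $cS$. From $1+K^2\langle n^2\rangle/2\le\rho\le\cosh KS$ we get $c/S\le K\le C/\sqrt S$. Inserting $\Delta=0$ and (4) into (7), and using $4tu^2=K^2/t$, gives

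$$t(S+2)^2\ge\frac{\pi^2-C/S}{t}+2\ln t-C .$$

The right side minus the left side decreases on $(0,\pi/S]$. At $t=(\pi/S)(1-S^{-1/2})$ it equals $2\pi\sqrt S+O(\ln S)$, which is positive for large $S$. Thus all Ising points satisfy

$$v\le v^*:=\sqrt{LS/\pi}+C .$$

(b) *Large $v$.* Choose a large constant $v_0$, and then let $S$ be large. For $v_1\in[v_0,v^*]$, consider complex $v$ and $u$ with $|v-v_1|\le1$ and $|u-v|\le\frac12$. In this region $\arg t=O(1/v_1)$, $|t|S\ge3$ and $|p|\le e^{-3v_1}$. The quantity $\varepsilon=e^{-t(S+1-2u)^2}$ satisfies $|\varepsilon|\le e^{-cS}$.

In each of the two tails of $R(0)$, $R(u)$ and $R(2u)$, the ratio of consecutive terms has modulus at most $e^{-5}$. The right tail of $R(2u)$ begins with $\varepsilon$. Every other tail begins with

$$\varepsilon\,e^{-t(2u-w)(2S+2-2u-w)},\qquad w\in\{u,0,-u,-2u\},$$

which is $O(|\varepsilon|e^{-c\sqrt S})$. Therefore (5) and (10) give

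$$Z(u)^4-Z(2u)Z(0)^3=-\vartheta(u)^4+(\pi/t)^{3/2}\varepsilon\,(1+\xi),\tag{13}$$

where $\xi$ is analytic and $|\xi|\le\frac12$.

The equation $x=\rho$ reads

$$L(u^2/v^2-1)+\ln\big(Z(u)/Z(0)\big)=0,$$

and the logarithm is $O(e^{-2v_1})$. By Rouché's theorem, it has a unique analytic solution $u(v)=v+O(e^{-v_1})$. For real $v$ this solution is real, and it is the only positive one because $x$ increases with $K$.

Put $\lambda=S/v_1^2\ge3$. By (4) and (13), the equation $\Delta=0$ becomes $\sin^4\pi u=e^{G}$, where

$$G=\frac{\pi^2v^2}{L}-L\Big(\frac{S+1}{v}-2\Big)^2-\ln v+O(\lambda)$$

and the remainder is analytic in the disc. Cauchy's estimates at $v_1$ give

$$c\lambda^2v_1\le G'\le C\lambda^2v_1,\qquad|G''|\le C\lambda^2 .$$

They also give $u'=1+O(e^{-v_1})$ and $u''=O(e^{-v_1})$. We may therefore take $u$ as the real variable, with the same bounds on the derivatives of $G$.

The Ising points are the zeros of $\Phi(u)=4\ln|\sin\pi u|-G$. At a stationary point of $\Phi$ we have $4\pi\cot\pi u=G'$, and so

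$$\Phi''=-4\pi^2-\tfrac14G'^2-G''<0$$

if $v_0$ is large enough. Between consecutive integers, $\Phi$ thus has at most one stationary point and at most two zeros. There are consequently at most $2v^*+O(1)$ Ising points with $v\ge v_0$.

(c) *Bounded $v$.* The remaining points lie in a fixed compact interval of positive $t$. On it, solve $x=\rho$ for $K$ and regard $y-\rho^4$ as a function of $t$. By the implicit function theorem, this function is analytic in a fixed complex neighbourhood of the interval and converges there uniformly as $S\to\infty$. By (10), the limit vanishes on the real axis only at the points $t=L/j^2$, so it is not identically zero. Hurwitz's theorem bounds the number of zeros uniformly in $S$.

Adding the counts from (b) and (c) completes the proof. ∎

Two further observations show how far the parity rule extends.

First, it survives spatial anisotropy. Let the central spin couple with reduced strengths $K_1>0$ and $K_2>0$ along the two diagonals of a face. On the zero-field surface,

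$$\omega_1^2=V(K_1+K_2)V(K_1-K_2),\qquad\omega_3=V(0),\qquad\{\omega_5,\omega_7\}=\{V(K_1),V(K_2)\}.$$

The weight $\omega_1$ is the largest, by the convexity and evenness of $\ln V$. Repeat the proof of Lemma 2 with $g=(K_2,K_2,K_1,K_1)$, for which $U\bar g=(K_1+K_2,K_1-K_2,0,0)$. The series $a(z)^4$ is replaced by $a_{K_1}(z)^2a_{K_2}(z)^2$. Its coefficients are again increasing for $t\le0$ and log-concave for $t>0$, and in the latter case its value at $z=-1$ is a square. For half-odd-integer $S$ we obtain $\omega_5\omega_7>\omega_1\omega_3$, and hence $\alpha<0$ at every zero-field critical point.

Second, the rule depends on the quadratic form of the single-ion term. For $S=5/2$, take a general even single-ion potential that puts probability $19/20$ on $|n|=1/2$ and $1/20$ on $|n|=5/2$. At $e^{K/2}=2$ one finds $x<2$ and $y>25$, so $F>0$. Since $F$ increases with $K$ for any even weights, the critical point has $x<2<\rho$ and therefore $\alpha>0$.

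## 4 Concluding Remarks

We have determined the range of the critical exponents on the bicritical line of the mixed spin-(1/2, $S$) union jack model for every $S$. The dependence on the spin parity conjectured in [6] holds, in a stronger form than a ratio of widths. Within the zero-field surface, the specific heat can diverge for every integer $S$, with any exponent up to but excluding $1/2$. It diverges for no half-odd-integer $S$. The reason is that a half-odd-integer central spin always generates an antiferromagnetic four-spin coupling, by inequality (6).

At large $S$, the half-odd-integer systems miss the Ising exponents by an amount of order $(1+\sqrt2)^{-(S-1)^2}$. The integer systems pass through them about $1.06\sqrt S$ times.

All these statements concern the zero-field surface and take Baxter's exponents as given. The critical boundaries away from that surface are not addressed here.
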